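\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\vr}[2]{\mathcal{VR}(#1;#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[Vietoris-Rips complexes of integer lattices]{A Short Proof of Contractibility for Vietoris-Rips Complexes of Low-Dimensional Integer Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P10, 55N31, 20F65}
\keywords{Vietoris-Rips complex, contractible, integer lattice, word metric, domination}

\begin{abstract}
Let $\vr{\Z^n}{r}$ be the Vietoris-Rips complex at scale $r$ of the lattice $\Z^n$ with the Manhattan metric. Zaremsky conjectured that this complex is contractible whenever $r\geq n$. Gupta, Sarkar and Shukla confirmed this for $n\leq 5$, and for $n=6$ when $r\geq 10$, by a long sequence of reductions of vertex links. We give a short proof of their theorem for $n\leq 5$, in which one reduction, independent of the scale, turns each link into a cone. With a little more work we obtain the conjecture for $n=6$ at every scale $r\geq 6$.
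\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $(X,d)$ and a scale $r\geq 0$, the finite subsets of $X$ in which all distances are at most $r$ form the Vietoris-Rips complex $\vr{X}{r}$. The construction goes back to Vietoris \cite{Vietoris}, and it is now a standard tool in topological data analysis \cite{Carlsson} and in geometric group theory. A finitely generated group with a word metric acts properly and cocompactly on each of its Vietoris-Rips complexes, so it is useful to know when one of them is contractible. By a theorem of Rips, this happens at all large scales if the group is hyperbolic \cite[Proposition III.$\Gamma$.3.23]{BH}. For recent work on other groups, see \cite{DZ,HZ,LS}.

This article concerns the group $\Z^n$ with its standard word metric, the Manhattan metric $d(x,y)=\sum_i|x_i-y_i|$. Answering a question of Zaremsky, Virk \cite{Virk} showed that $\vr{\Z^n}{r}$ is contractible once $r\geq n^2(2n-1)$. Zaremsky \cite{Zar26} lowered this bound to $n^2+n-1$. The scale cannot be taken below $n$ (see \cite[Section 6]{Virk}), and the following conjecture, raised in both papers, says that there is no other restriction.

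\begin{conj}[Zaremsky]\label{conj:main}
The complex $\vr{\Z^n}{r}$ is contractible whenever $r\geq n$.
\end{conj}

Virk \cite{Virk} settled the cases $n\leq 3$. Gupta, Sarkar and Shukla \cite[Theorems 1.2 and 1.3]{GSS} settled the cases $n\leq 5$, and the case $n=6$ for $r\geq 10$. Our purpose is to give a short proof of their main theorem.

\begin{theorem}{\rm (Theorem \ref{thm:five})}\label{thm:A}
If $n\leq 5$, then $\vr{\Z^n}{r}$ is contractible for every $r\geq n$.
\end{theorem}

The method also recovers their result in dimension six and supplies the missing scales $6\leq r<10$.

\begin{theorem}{\rm (Theorem \ref{thm:six})}\label{thm:B}
The complex $\vr{\Z^6}{r}$ is contractible for every $r\geq 6$.
\end{theorem}

The outline of the proof comes from earlier work. As in \cite{Virk}, we delete the points of a finite box in lexicographic order. As in \cite{GSS}, we show that the link of each deleted point becomes a cone after dominated vertices are removed from it. Our apex, a sum of two basis vectors, is used in \cite{Virk} for $n=2$, and in \cite{GSS} for $n=6$ and in a conditional argument for general $n$. Dominating a vertex by moving a few of its coordinates one step towards zero is also an idea from \cite{GSS}.

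The simplification lies in the reduction of the link, which for $n\leq 5$ takes nine lemmas in \cite{GSS}. There the whole link is shrunk in stages, by bounding sums of one, two, three and four coordinates in terms of $r$, and each stage relies on the preceding ones. We remove only the vertices $x$ that are not adjacent to the apex. For each of them we find a point $y$ that belongs to \emph{every} ball containing $\zero$ and $x$. This property involves neither the scale nor the set of surviving vertices. It also passes from $y$ to $x-y$, and one of these two points automatically lies in the link, so the lexicographic order causes no case distinctions. Related conditions are the strong link criterion of \cite{Zar22} and the edge domination of \cite{BP}.

Section \ref{sec:prelim} fixes notation and recalls how to delete a vertex without changing the homotopy type. Section \ref{sec:main} proves Theorem \ref{thm:A}, and Section \ref{sec:six} proves Theorem \ref{thm:B}. Section \ref{sec:conclusion} discusses higher dimensions.

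\section{Preliminaries}\label{sec:prelim}

We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$, $\zero$ for the origin, and $\|x\|=\sum_i|x_i|$ for the norm of $x$. All distances are integers, so we may and do assume that $r$ is an integer. For $a\in\Z$, the number $|a-1|$ equals $|a|-1$ if $a>0$ and $|a|+1$ otherwise. Hence, for $p\neq q$,
\begin{equation}\label{eq:step}
x_p>0\quad\Longrightarrow\quad d(x,e_p)\leq\|x\|\ \text{ and }\ d(x,e_p+e_q)\leq\|x\|.
\end{equation}

The \emph{lexicographic order} on $\Z^n$ is defined by $x\succ y$ if the first non-zero coordinate of $x-y$ is positive. It is a translation invariant total order. A \emph{box} is a product of $n$ finite intervals of integers.

The \emph{link} of a vertex $x$ in $\vr{X}{r}$ is the Vietoris-Rips complex, at the same scale, of $\{z\in X\setminus\{x\}: d(z,x)\leq r\}$. The following facts are standard.

\begin{proposition}\label{prop:delete}
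Let $X$ be a finite metric space and let $x\in X$.
\begin{itemize}
\item[(i)] If $d(z,x)\leq r$ for all $z\in X$, then $\vr{X}{r}$ is a cone with apex $x$, and so is contractible.
\item[(ii)] If the link of $x$ is contractible, then $\vr{X}{r}\simeq\vr{X\setminus\{x\}}{r}$.
\item[(iii)] The conclusion of {\rm (ii)} holds if $x$ is \emph{dominated} by some $y\in X\setminus\{x\}$, that is, if every $z\in X$ with $d(z,x)\leq r$ satisfies $d(z,y)\leq r$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from the definition. In (ii), $\vr{X}{r}$ is obtained from $\vr{X\setminus\{x\}}{r}$ by attaching a cone over the link, and a cone over a contractible complex deformation retracts onto its base. In (iii), the link is a cone with apex $y$.
\end{proof}

\section{The complex $\vr{\Z^n}{r}$, $n\leq 5$}\label{sec:main}

This section contains the proof of Theorem \ref{thm:A}. The lemmas hold for all $r\geq n\geq 1$. Call a box $B\subseteq\Z^n$ \emph{admissible} if it contains $\zero$ and some point $x\succ\zero$. For such a box, put
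$$L(B)=\{x\in B: x\succ\zero,\ \|x\|\leq r\}.$$

\begin{lemma}\label{lem:box}
If $\vr{L(B)}{r}$ is contractible for every admissible box $B$, then $\vr{\Z^n}{r}$ is contractible.
\end{lemma}

\begin{proof}
Delete the points of $G=\{-m,\dots,m\}^n$ in increasing lexicographic order until one is left. When $v$ is deleted, its link is a translate of $\vr{L(G-v)}{r}$, and the translated box $G-v$ is admissible. So $\vr{G}{r}$ is contractible by Proposition \ref{prop:delete}(ii). Every map from a sphere to $\vr{\Z^n}{r}$ has its image in such a subcomplex, and Whitehead's theorem \cite[Theorem 4.5]{Hatcher} gives the result.
\end{proof}

In the next definition, ``between'' includes the endpoints, and $s\cdot x=\sum_i s_ix_i$.

\begin{definition}\label{def:split}
Let $x,y\in\Z^n$ with $y\notin\{\zero,x\}$. We say that $y$ \emph{splits} $x$ if
\begin{itemize}
\item[(a)] $y_i$ lies between $0$ and $x_i$ for every $i$, and
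\item[(b)] $s\cdot y$ lies between $0$ and $s\cdot x$ for every $s\in\{-1,1\}^n$.
\end{itemize}
If there is such a $y$, then $x$ is \emph{splittable}.
\end{definition}

Splittability is unaffected by permuting the coordinates or changing their signs. Since $s$ can be replaced by $-s$, to verify (b) it is enough to check that $s\cdot x\geq s\cdot y$ whenever $s\cdot y>0$.

\begin{lemma}\label{lem:remove}
If $S\subseteq L(B)$ consists of splittable vectors, then $\vr{L(B)}{r}\simeq\vr{L(B)\setminus S}{r}$.
\end{lemma}

\begin{proof}
Delete the points of $S$ in order of non-increasing norm. Suppose that $x$ is next, and let $y$ split $x$. By the definition, $x-y$ also splits $x$. As $y+(x-y)=x\succ\zero$, we may assume that $y\succ\zero$. By (a), we have $y\in B$ and $\|y\|<\|x\|$. Thus $y$ lies in $L(B)$ and has not been deleted.

Let $z\in L(B)$ with $d(z,x)\leq r$, and choose $s\in\{-1,1\}^n$ with $d(z,y)=s\cdot(y-z)$. By (b),
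$$d(z,y)\leq\max\{s\cdot(-z),\ s\cdot(x-z)\}\leq\max\{\|z\|,\ d(z,x)\}\leq r.$$
So $y$ dominates $x$, and Proposition \ref{prop:delete}(iii) applies.
\end{proof}

\begin{lemma}\label{lem:two}
Let $a_1\geq a_2\geq\cdots$ be the absolute values of the coordinates of $x\in\Z^n$, followed by zeros. If $a_1\geq 2$ and $a_1+a_2-\sum_{i\geq 3}a_i\geq 2$, then $x$ is splittable.
\end{lemma}

\begin{proof}
We may assume that $x_i=a_i$ for all $i$. If $a_2=0$, then $e_1$ splits $x=a_1e_1$. Otherwise $y=e_1+e_2$ splits $x$. Indeed, $s\cdot y>0$ forces $s_1=s_2=1$, and then $s\cdot x\geq a_1+a_2-\sum_{i\geq3}a_i\geq 2=s\cdot y$.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that every $x\in\Z^n$ with at most $n-2$ non-zero coordinates and $\|x\|\geq r-1$ is splittable. Then $\vr{L(B)}{r}$ is contractible for every admissible box $B$.
\end{lemma}

\begin{proof}
Let $P=\{i: e_i\in B\}$. If $x\in B$ and $x\succ\zero$, then the first non-zero coordinate of $x$ is positive, so its index is in $P$. In particular $P\neq\emptyset$. If $P=\{p\}$, then $\vr{L(B)}{r}$ is a cone with apex $e_p$ by \eqref{eq:step}.

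Otherwise, let $p<q$ be the two smallest elements of $P$, and put
$$c=e_p+e_q\in L(B),\qquad S=\{x\in L(B): d(x,c)>r\}.$$
Let $x\in S$. Then $\|x\|\geq r-1$ by the triangle inequality, and $x_p,x_q\leq 0$ by \eqref{eq:step}. The first non-zero coordinate of $x$ therefore has its index in $P\setminus\{p,q\}$, so $x_1=x_2=0$. Hence $x$ is splittable. By Lemma \ref{lem:remove}, $\vr{L(B)}{r}$ is homotopy equivalent to $\vr{L(B)\setminus S}{r}$, which is a cone with apex $c$.
\end{proof}

\begin{theorem}\label{thm:five}
Let $n\leq 5$ and $r\geq n$. Then $\vr{L(B)}{r}$ is contractible for every admissible box $B\subseteq\Z^n$, and $\vr{\Z^n}{r}$ is contractible.
\end{theorem}

\begin{proof}
Let $x$ have at most $n-2\leq 3$ non-zero coordinates, and let $\|x\|\geq r-1>n-2$. In the notation of Lemma \ref{lem:two}, we have $a_1\geq 2$ and $a_1+a_2-\sum_{i\geq 3}a_i=a_1+(a_2-a_3)\geq 2$. So $x$ is splittable. Now apply Lemmas \ref{lem:cone} and \ref{lem:box}.
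\end{proof}

\section{The complex $\vr{\Z^6}{r}$}\label{sec:six}

We turn to Theorem \ref{thm:B}. The scales $r\geq 7$ require only one more family of splittable vectors.

\begin{lemma}\label{lem:four}
If $x\in\Z^6$ has at most four non-zero coordinates and $\|x\|\geq 6$, then $x$ is splittable.
\end{lemma}

\begin{proof}
We may assume that $x_1\geq x_2\geq x_3\geq x_4\geq 0=x_5=x_6$. Then $x_1\geq 2$. By Lemma \ref{lem:two}, we may also assume that $(x_1-x_4)+(x_2-x_3)\leq 1$, so that $x_4\geq x_1-1\geq 1$. Moreover $x_2\geq 2$, since otherwise $x=(2,1,1,1,0,0)$, which has norm $5$.

Put $y=e_1+e_2+e_3+e_4$. If $s\cdot y=4$, then $s\cdot x=\|x\|\geq 4$. If $s\cdot y=2$, then $s\cdot x\geq x_2+x_3+(x_4-x_1)\geq 2+1-1=2$. Hence $y$ splits $x$.
\end{proof}

The scale $r=6$ needs a separate argument, in which we pass to links a second time.

\begin{lemma}\label{lem:sixsix}
Let $n=r=6$. Then $\vr{L(B)}{6}$ is contractible for every admissible box $B$.
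\end{lemma}

\begin{proof}
If $e_1\notin B$, then the first coordinate vanishes on $L(B)$. Dropping it identifies $L(B)$ with $L(B')$ for an admissible box $B'\subseteq\Z^5$, and Theorem \ref{thm:five} applies. So assume that $e_1\in B$.

Let $L'$ consist of the points of $L(B)$ whose coordinates lie in $\{-1,0,1\}$, apart from at most one coordinate equal to $\pm2$. In the notation of Lemma \ref{lem:two}, a point of $L(B)\setminus L'$ has $a_1\geq 2$, and either $a_2=0$ or $a_1+a_2\geq 4$. Its norm is at most $6$, so it is splittable by that lemma. By Lemma \ref{lem:remove}, it suffices to show that $\vr{L'}{6}$ is contractible.

Let $T=\{x\in L': d(x,e_1)>6\}$. Then $\vr{L'\setminus T}{6}$ is a cone with apex $e_1$. We delete the points of $T$ from $L'$ in any order. Let $\vr{M}{6}$ be the link of $x\in T$ at the moment of its deletion. By Proposition \ref{prop:delete}(ii), it remains to show that this link is contractible.

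\smallskip
\noindent\textbf{Step I:} \emph{Two points of $M$.}
We have $x_1=0$ and $\|x\|=6$. Hence $|x_i|=2$ for one index $i$, and $|x_j|=1$ for the four indices $j$ in $J=\{2,\dots,6\}\setminus\{i\}$. Also $x_2>0$. From now on we use the order $\succ$ only through the first two coordinates. We may therefore reflect the other coordinates and assume that $x_i=2$ and $x_j=1$ for $j\in J$. Put
$$y=x+e_1-e_i=(1,1,1,1,1,1),\qquad
t=\begin{cases} e_2&\text{if } i=2,\\ e_2+e_i&\text{if } i\neq 2.\end{cases}$$
Both points lie in $B$, because $\zero,e_1,x\in B$. They lie in $L'\setminus T$ and within distance $6$ of $x$, so $y,t\in M$. Note that $d(t,y)\leq 5$.

\smallskip
\noindent\textbf{Step II:} \emph{In $M$, the point $t$ dominates every $z$ with $d(z,y)>6$.}
Since $d(z,y)>d(z,x)$, we have $z_1\leq 0$ and $z_i\geq 2$. As $z\in L'$, this gives $z_1=0$, $z_2\geq 0$, $z_i=2$, and $|z_j|\leq 1$ for $j\in J$. Thus $d(z,y)=6-\sum_{j\in J}z_j$, and so $\sum_{j\in J}z_j\leq -1$.

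Let $u\in M$ with $d(u,t)>6$. We must show that $d(u,z)>6$. We have $\|u\|\geq 7-\|t\|\geq 5$, and $u_2,u_i\leq 0$ by \eqref{eq:step}. If $k$ is the number of $j\in J$ with $u_j>0$, then $6\geq d(u,x)=\|u\|+6-2k$, so $k\geq 3$. Let $\nu$ be the number of $j\in J$ for which $u_j$ and $z_j$ are both negative. For these $j$ we have $|u_j-z_j|=|u_j|-z_j-2$, and for the other $j\in J$ we have $|u_j-z_j|\geq|u_j|-z_j$. Coordinates $1$ and $i$ contribute $|u_1|$ and $|u_i|+2$ to $d(u,z)$. Therefore
$$d(u,z)\geq\|u\|+2-\sum_{j\in J}z_j-2\nu\geq\|u\|+3-2\nu.$$
If $i=2$, then $\|u\|=6$ and $\nu\leq 4-k\leq 1$. If $i\neq 2$, then $2$ is the only index $j\in J$ with $u_j\leq 0$, and $z_2\geq 0$ gives $\nu=0$. In both cases $d(u,z)\geq 7$, as required.

\smallskip
By Proposition \ref{prop:delete}(iii), we may delete from $M$ all the points $z$ of Step II, as $t$ is not among them. What remains is a cone with apex $y$.
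\end{proof}

\begin{theorem}\label{thm:six}
The complex $\vr{\Z^6}{r}$ is contractible for every $r\geq 6$.
\end{theorem}

\begin{proof}
The hypothesis of Lemma \ref{lem:box} holds for $r\geq 7$ by Lemmas \ref{lem:four} and \ref{lem:cone}, and for $r=6$ by Lemma \ref{lem:sixsix}.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

We have proved Conjecture \ref{conj:main} for $n\leq 6$. Except when $n=r=6$, the proof amounts to checking that certain vectors are splittable.

Splitting is an instance of the conformal order that underlies Graver bases \cite{Graver}, and the usual finiteness argument applies to it. Attach to $x\in\Z^n$ the list of the $n+2^n$ integers $x_i$ and $s\cdot x$. Any infinite set of non-zero vectors has an infinite subset whose lists share a sign pattern. Dickson's lemma says that $\mathbb{N}^k$ has no infinite antichain in the coordinatewise order, so one vector of this subset splits another. Hence only finitely many vectors of $\Z^n$ are not splittable. Lemmas \ref{lem:cone} and \ref{lem:box} thus also recover, without an explicit bound, Virk's theorem that $\vr{\Z^n}{r}$ is contractible for every $n$ and all large $r$.

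Lemma \ref{lem:cone} alone does not reach the conjectured bound, since $x=(2,1,1,1,0,0)$ is not splittable. Indeed, if $y$ splits $x$, we may replace $y$ by $x-y$ and assume that $\|y\|\leq 2$. Among the sign vectors with $s\cdot x=1$, there is then one with $s\cdot y=-1$ if $\|y\|=1$, and one with $s\cdot y=2$ if $\|y\|=2$, a contradiction. Lemma \ref{lem:sixsix} shows that the links can be contractible nevertheless. We do not know how far this persists.

\begin{ques}
For which $r\geq n\geq 7$ is $\vr{L(B)}{r}$ contractible for every admissible box $B\subseteq\Z^n$?
\end{ques}

\end{document}
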